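\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb E}
\newcommand{\vol}{|\Lambda|}
\newcommand{\Sym}{\mathfrak S}

\title{Does large $N$ equivalence between super-Yang-Mills theory
and its $\Z_2$ orbifold survive when the fermions are light?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large $N$ equivalence between ${\cal N}=1$ super-Yang-Mills theory and its
$\Z_2$ orbifold requires that the symmetry exchanging the two gauge groups of
the daughter theory be unbroken. Existing lattice proofs expand in the inverse
fermion mass, and leave open a symmetry breaking transition as the mass is
lowered. We prove that there is no such transition at strong lattice coupling,
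in four dimensions, with $n_f<4$ flavors of rooted staggered fermions. With the
adjoint plaquette action, the equivalence holds for every mass, and in the chiral
limit, whenever the bare 't~Hooft coupling exceeds $24/(4-n_f)$. With the Wilson
action it holds for every non-zero mass, in an interval of couplings which depends
on the mass but not on the volume. No symmetry realization is assumed. The
essential step is an upper bound on the averaged fermion determinant, valid at
finite $N$ and sharp at large $N$, which follows from an entropy inequality for
Young diagrams. Orientifold and vectorlike $\Z_k$ projections are covered as well.
The continuum limit remains outside the reach of the argument.
\end{abstract}

\section{Introduction}

An orbifold projection discards those fields of a ``parent'' gauge theory which
are charged under a discrete symmetry. The resulting ``daughter'' theory has the
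same planar diagrams as its parent \cite{BJ}, which suggests that the two may
share a non-perturbative large $N$ limit \cite{Schmaltz,Strassler}. The standard
example starts from ${\cal N}=1$ super-Yang-Mills theory and produces an
$SU(N)\times SU(N)$ theory with one bifundamental Dirac fermion. By the criterion
of Kovtun, \"Unsal and Yaffe \cite{KUY2}, these theories are equivalent precisely
when the $\Z_2$ symmetry exchanging the two gauge groups is not spontaneously
broken.

The same authors studied this example in Ref.~\cite{KUY3}. They traced several
reported contradictions, including those of Ref.~\cite{AGS}, to incorrect
identifications of observables. They also pointed out how the equivalence could
still fail: the daughter might break $\Z_2$ below some critical fermion mass
$m_*$. They found no evidence for such a transition, but could not exclude it.
The symmetry does break on a small circle \cite{Tong}. It is unbroken in other
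semiclassical compactifications \cite{SU,HTW}, and is commonly assumed to be
unbroken in infinite volume \cite{STU}. To our knowledge, the only proofs of
orbifold or orientifold equivalence with dynamical fermions in infinite volume are
those of Refs.~\cite{KUY1,Patella}. They apply in the lattice phase connected to
strong coupling and large mass, but do not determine how far this phase extends.
Ref.~\cite{ALPP} treats arbitrary masses, but in the quenched theory and assuming
the relevant symmetry to be unbroken.

The restriction to heavy fermions cannot be removed by summing the mass expansion.
At infinite coupling the large $N$ sum is known \cite{KMP,KM}, and it is regular
for all positive masses. But a first order transition would leave no trace in this
sum, as Khokhlachev and Makeenko stressed for adjoint fermions \cite{KM}.
Fermions can indeed drive such a transition: simulations of infinite coupling QCD
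find one when there are many flavors \cite{dFKU}. What is needed is a comparison
of the symmetric state with \emph{all} other states.

In this paper we make that comparison. We will show that, for fewer than four
flavors, the free energy which the fermions gain by ordering the gauge fields is
at most a fixed fraction of the entropy which the gauge fields lose. The fraction
is $n_f/4$, whatever the mass. This inequality implies that $\Z_2$ is unbroken,
and that parent and daughter are equivalent, for arbitrarily light fermions at
strong coupling. With the adjoint plaquette action the result reaches the chiral
limit, where the fermion condensate is non-zero, over an explicit range of
couplings.

We also discuss vectorlike $\Z_k$ projections and orientifold projections, for
which equivalence turns out to follow from the $\Z_2$ case. All of our results
concern lattice theories far from the continuum limit. They do not decide whether
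$m_*$ exists in the continuum.

\section{$\Z_2$ projection of lattice super-Yang-Mills theory}

Let $\Lambda$ be a periodic four-dimensional hypercubic lattice of even side
$L\ge4$. We orient each link $\ell$ from its even end $x$ to its odd end $y$. Given
unitary link matrices ${\cal U}_\ell$, the staggered hopping matrix has blocks
$D_{xy}=\eta_\ell\,{\cal U}_\ell$ and $D_{yx}=-\eta_\ell\,{\cal U}_\ell^\dagger$.
The signs $\eta_\ell$ contain the staggered phases and the fermion boundary
conditions. For two $SU(N)$ gauge fields $U$ and $V$, and a mass $m>0$, define
\begin{equation}
  \Phi(U,V)=\ln\det(m+D)\,,\qquad {\cal U}_\ell=U_\ell\otimes\bar V_\ell\,.
\end{equation}
The determinant is positive and symmetric in $U$ and $V$. It describes four
bifundamental Dirac flavors. Set $\alpha=n_f/4$. A parent with $n_f$ adjoint
Majorana flavors, and its daughter with $n_f$ bifundamental Dirac flavors, have
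Boltzmann weights $e^{F_p}$ and $e^{F}$ relative to Haar measure, where%
\footnote{The fractional powers are the usual rooting prescription, which is not
local at non-zero lattice spacing \cite{Sharpe}. Our $m$ is twice the conventional
bare mass. The singlet in $U\otimes\bar U$ contributes only a constant. Lattice
super-Yang-Mills theory is the case $n_f=1$; supersymmetry itself is expected only
in the chiral continuum limit.}
\begin{equation}
  F_p(U)=S(U)+\tfrac12\alpha\,\Phi(U,U)\,,\qquad
  F(U,V)=S(U)+S(V)+\alpha\,\Phi(U,V)\,.
\end{equation}
We write $Z_p,Z_d$ for the partition functions, $\mu_p,\mu$ for the probability
measures, and $\langle\cdots\rangle_0$ for a Haar average.

\subsection{Parameter mapping and statement of the equivalence}

The two theories have equal masses and equal 't~Hooft couplings. Their vacuum
energies are to be compared per gluon \cite{KUY3}, so we define%
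\footnote{We compare the theories at equal $N$, although the projection starts from
$SU(2N)$. The rank of the parent is immaterial once its 't~Hooft limit exists. In
case (A) below we compute that limit. In case (W) we neither use nor prove its
existence.}
\begin{equation}
  {\cal F}_p=\frac{\ln Z_p}{N^2\vol}\,,\qquad
  {\cal F}_d=\frac{\ln Z_d}{2N^2\vol}\,.
\end{equation}
A \emph{loop} $C$ will mean an oriented closed path of length $|C|>0$, with a marked
starting point, which never immediately reverses itself, even across that point.
Loops may wind around the lattice, and $|C|\ge4$. Let $w_C(U)=N^{-1}\tr U_C$.

Fix $0<n_f<4$ and any $m>0$. We consider two gauge actions:
\begin{align}
 \text{(A)}\qquad S&=\beta_A\sum_\square|\tr U_\square|^2\,,
   &&0\le\beta_A<\tfrac16(1-\alpha)\,,\\
 \text{(W)}\qquad S&=N\beta\sum_\square\re\tr U_\square\,,
   &&|\beta|\le\beta_0(m,n_f)\,.
\end{align}
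The bare 't~Hooft coupling is $1/\beta_A$ or $2/\beta$, respectively. The constant
$\beta_0>0$ will be chosen in the proof, independently of $L$ and $N$. In either
case we will prove the following.

\begin{enumerate}
\item[(i)] For each $L$ and each loop $C$ there are real numbers $W_C$, possibly
depending on $N$, around which $w_C(U)$ and $w_C(V)$ in the daughter, and $w_C(U)$
in the parent, are all concentrated. That is, for every $\delta>0$ there is a $c>0$
such that a deviation larger than $\delta$ has probability below $e^{-cN^2}$ for
large $N$.
\item[(ii)] For each $L$, ${\cal F}_d-{\cal F}_p\to0$ as $N\to\infty$.
\item[(iii)] If $L\to\infty$ is taken first, then (ii) still holds, and the spontaneous
expectation value of $w_C(U)-w_C(V)$ tends to zero as $N\to\infty$.
\end{enumerate}

Until section \ref{sec:volume}, $o(N^2)$ refers to $N\to\infty$ at fixed $L$ and $m$.

\subsection{The determinant as a sum over loops}

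The matrix $H=iD$ is Hermitian, with $\|H\|\le8$, and $\Phi=\Tr f(H)$ with
$f(s)=\frac12\ln(m^2+s^2)$. Instead of expanding $f$ in $1/m$, we approximate it
uniformly on $[-8,8]$ by a polynomial $P$. The trace formula for a regular graph
gives%
\footnote{This follows by taking the logarithm of the identity \cite{Bass}
$\det(1-uH+7u^2)=(1-u^2)^{-3N^2\vol}\exp(-\sum_Cu^{|C|}\eta_C\Tr{\cal U}_C/|C|)$
and expanding in $u$. The coefficients on the left are Chebyshev polynomials in
$H/(2\sqrt7)$.}
\begin{align}
  \Tr P(H)&=N^2\vol\,P_{\rm tree}
     +N^2\sum_C a_{|C|}\,\eta_C\,w_C(U)\,\overline{w_C(V)}\,,\label{eq:trace}\\
  a_r&=\frac{7^{-r/2}}\pi\int_0^\pi P(2\sqrt7\cos\theta)\cos r\theta\;d\theta\,.
\end{align}
Here $\eta_C$ is the product of signs around $C$, and $P_{\rm tree}$ is the
diagonal element of $P$ applied to the adjacency matrix of the tree with
coordination number 8. Only loops with $|C|\le\deg P$ contribute.

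Let $\xi$ be the positive root of
\begin{equation}
  \xi\,(m+7\xi)=1\,.\label{eq:xi}
\end{equation}
Then $f(2\sqrt7\cos\theta)=\ln|1+7\xi^2e^{2i\theta}|-\ln\xi$, with $7\xi^2<1$.
Reading off Fourier coefficients, we find that $|P-f|\le\epsilon$ implies
\begin{equation}
  |a_r|\le7^{-r/2}\,(r^{-1}+\epsilon)\,.\label{eq:ar}
\end{equation}
The tree value of $f$ is
\begin{equation}
  \phi(m)=\ln(m+8\xi)-4\ln(1+\xi^2)\,.
\end{equation}
Indeed, this expression is stationary in $\xi$, so its derivative is $1/(m+8\xi)$,
which is the diagonal resolvent on the tree. It also has the correct large $m$
limit. Independent Haar matrices are asymptotically free \cite{AGZ}, so
$\langle|w_C|\rangle_0\to0$ for every loop. Therefore
\begin{equation}
  \langle\Phi\rangle_0=N^2\vol\,\phi+o(N^2)\,.\label{eq:mean}
\end{equation}

We will need some standard concentration inequalities. Geodesics in field space have
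the form $U_\ell\to e^{itX_\ell}U_\ell$, $V_\ell\to e^{itY_\ell}V_\ell$, and we define
their squared speed to be $N\sum_\ell\tr(X_\ell^2+Y_\ell^2)$. In this metric the Ricci
curvature is $1/2$, and $w_C$ has Lipschitz constant at most $|C|/N$. Suppose a
measure has weight $e^{G}$, with $\ddot G\le1/4$ along every unit speed geodesic.
The Bakry-\'Emery criterion \cite{BGL} then gives%
\footnote{This criterion was applied to pure lattice Yang-Mills theory in
Ref.~\cite{SZZ}. It cannot be applied directly here, because the uniform bound on
$\ddot\Phi$ grows like $1/m^2$.}
\begin{equation}
  \operatorname{Var}\varphi\le4\,\langle|\nabla\varphi|^2\rangle\,,\qquad
  \ln\langle e^{\varphi-\langle\varphi\rangle}\rangle
     \le2\operatorname{Lip}(\varphi)^2\,.\label{eq:BE}
\end{equation}
We denote relative entropy by $I(\cdot\|\cdot)$. Talagrand's inequality \cite{BGL}
states that any measure $\pi$ on a set of links can be coupled to Haar measure with
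mean squared distance at most $4\,I(\pi\|{\rm Haar})$.

\subsection{Averaging the determinant}

Our central estimate is that, for $U(N)$ links and for every $N$, $L$ and $m$,
\begin{equation}
  \langle e^{\Phi}\rangle_0\le\binom{2N}{N}^{4\vol}\,e^{N^2\vol\,\phi(m)}\,.
  \label{eq:main}
\end{equation}
The prefactor is only $e^{O(N)}$. Comparison with (\ref{eq:mean}) shows that rare
gauge fields do not raise the average at leading order.

A Haar distributed $U(N)$ matrix is an $SU(N)$ matrix times an independent phase
$e^{i\theta}$, with $0\le\theta<2\pi/N$. Removing these phases changes $\Phi$ by
$O(N\vol/m)$. So for $SU(N)$ links, (\ref{eq:main}) gives
$\ln\langle e^\Phi\rangle_0\le\langle\Phi\rangle_0+o(N^2)$. By the Gibbs variational
principle, every measure $\pi$ on the pairs $(U,V)$ then satisfies
\begin{equation}
  \E_\pi\Phi-\langle\Phi\rangle_0\le I(\pi\|{\rm Haar})+o(N^2)\,,\label{eq:gain}
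\end{equation}
with an error independent of $\pi$. Multiplied by $\alpha$, this is the inequality
described in the introduction.

To prove (\ref{eq:main}), put $n=N^2$ and absorb the signs $\eta_\ell$ into $U_\ell$.
Let ${\cal U}=\bigoplus_\ell{\cal U}_\ell$ act on $\bigoplus_\ell\mathbb C^n$. Let $R_e$
copy a vector at each even site onto the eight adjacent links, and let $R_o$ do
the same for odd sites. The even-odd block of $D$ is $R_e^\dagger\,{\cal U}R_o$.
Write $\Gamma(X)$ for the action of $X$ on the exterior algebra, so that
$\det(1+X)=\Tr\Gamma(X)$. Then
\begin{equation}
  e^\Phi=m^{n\vol}\,\Tr\big[\Gamma(R_eR_e^\dagger/m)\,\Gamma({\cal U})\,
     \Gamma(R_oR_o^\dagger/m)\,\Gamma({\cal U})^\dagger\big]\,.
\end{equation}

By skew Howe duality \cite{Howe}, the exterior algebra of one link is a sum of
inequivalent irreducible representations of $U(N)\times U(N)$, each occurring once.
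They are labeled by the $\binom{2N}N$ Young diagrams $\lambda$ which fit in an
$N\times N$ square. The first group acts through $\lambda$, and the second through
the conjugate of the transposed diagram. Let $\Pi_\lambda$ be the corresponding
projector and $\dim_\lambda$ its rank. Schur's lemma performs the average:%
\footnote{Averaging determinants by decomposing exterior powers is the method of
Ref.~\cite{HPS}. There each exterior power is assumed to be irreducible, which is
not the case for $U\otimes\bar V$.}
\begin{equation}
  \langle e^\Phi\rangle_0=\sum_{\{\lambda_\ell\}}\;
   \prod_x{\cal W}\big(\{\lambda_\ell\}_{\ell\ni x}\big)\,
   \prod_\ell\frac1{\dim_{\lambda_\ell}}\,,\qquad
  {\cal W}=m^n\Tr\big[\Pi_{\lambda_1}\cdots\Pi_{\lambda_8}\,\Gamma({\cal J}/m)\big]\,.
  \label{eq:diagrams}
\end{equation}
The last trace is over the exterior algebra of the eight links at one site.
The matrix $\cal J$ is the $8\times8$ matrix of ones, tensored with the identity in
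color. We have used the fact that $R_eR_e^\dagger$ and $R_oR_o^\dagger$ are direct sums
of copies of $\cal J$.

The site weight has a probabilistic meaning. The quantity
\begin{equation}
  \Pr(\lambda_1,\dots,\lambda_8)
   =(m+8\xi)^{-n}\,\xi^{|\lambda_1|+\cdots+|\lambda_8|}\,{\cal W}
\end{equation}
is the probability of measuring these diagrams in the state proportional to
$\Gamma(\xi{\cal J}/m)$. In this state each color mode is independently occupied with
probability $8q$, where $q=\xi/(m+8\xi)$. An occupant is in the uniform superposition
of the eight links. On any one link the modes are independently occupied with
probability $q$, so the marginal distribution is
\begin{equation}
  \Pr(\lambda)=\dim_\lambda\;q^{|\lambda|}(1-q)^{n-|\lambda|}\,.\label{eq:marginal}
\end{equation}
In the next subsection we prove that
\begin{equation}
  \Pr(\lambda_1,\dots,\lambda_8)^2\le\prod_{i=1}^8\Pr(\lambda_i)\,.\label{eq:young}
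\end{equation}
Every link has two ends, so inserting (\ref{eq:young}) in (\ref{eq:diagrams})
decouples the links:
\begin{equation}
  \langle e^\Phi\rangle_0\le(m+8\xi)^{n\vol}
  \Big[\sum_\lambda\frac{\Pr(\lambda)}{\xi^{2|\lambda|}\dim_\lambda}\Big]^{4\vol}.
\end{equation}
Eq.~(\ref{eq:xi}) says that $q/(1-q)=\xi^2$. Hence every term of the sum equals
$(1+\xi^2)^{-n}$, and (\ref{eq:main}) follows.

\subsection{An inequality for Young diagrams}

We first express the joint probability in terms of the symmetric group. Given that
$j$ modes are occupied, the color state is maximally mixed on
$\wedge^j\mathbb C^n$. This is also the reduced state of $j$ particles in the Slater
determinant which fills all $n$ modes. Moreover, the projectors $\Pi_{\lambda_i}$
commute with measuring the link on which each particle sits. So we may start with
$n$ labeled particles in the filled state, and place each one independently in one of
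the sets $T_1,\dots,T_8$, with probability $q$ for each set, or in none of them. We
then measure the $U(N)$ representation carried by the fundamental indices in each $T_i$.

The filled state transforms as $(\det U)^N$, and its density matrix is permutation
invariant. By Schur-Weyl duality, its fundamental indices are maximally mixed in
the representation $\nu$ of $\Sym_n$ whose diagram is the $N\times N$ square. Thus
\begin{equation}
  \Pr(\lambda_1,\dots,\lambda_8)
    =\E_T\;\tr_\nu\prod_i\Pi^{T_i}_{\lambda_i}\,,\qquad
  \Pr(\lambda_i)=\E_T\;\tr_\nu\Pi^{T_i}_{\lambda_i}\,.\label{eq:Sn}
\end{equation}
Here $\tr_\nu$ is the normalized trace. The operator $\Pi^T_\lambda$ is the central
projector of type $\lambda$ for permutations of $T$, and is zero if $|T|\ne|\lambda|$.

Next we establish a general entropy inequality. Let $\Sym_M$ act unitarily on a finite
dimensional space, and let ${\cal B}_1,\dots,{\cal B}_8$ be disjoint subsets of
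$\{1,\dots,M\}$. For a density matrix $\rho$, let ${\cal E}_i\rho$ be the average of
$\sigma\rho\sigma^{-1}$ over permutations fixing ${\cal B}_i$ pointwise. Suppose that the
average $\bar\rho$ over all of $\Sym_M$ is maximally mixed. Then%
\footnote{This is a matrix version of an inequality of Carlen, Lieb and Loss for
functions on the symmetric group \cite{CLL}. The idea of using the heat flow of
transpositions is theirs. For entropic forms of such inequalities, classical and
quantum, see Refs.~\cite{CC,BSW}.}
\begin{equation}
  \sum_iI({\cal E}_i\rho\,\|\,\bar\rho)\le2\,I(\rho\,\|\,\bar\rho)\,.\label{eq:entropy}
\end{equation}

To see this, evolve $\rho$ by $\dot\rho=\sum_\tau(\tau\rho\tau-\rho)$, where $\tau$ runs
over transpositions. The solution is positive definite for $t>0$, and tends to
$\bar\rho$. The evolution commutes with every ${\cal E}_i$. Differentiating gives
\begin{equation}
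  -\frac d{dt}\,I(\rho\|\bar\rho)={\cal I}(\rho)
    \equiv\sum_\tau I(\tau\rho\tau\,\|\,\rho)\,.
\end{equation}
Let ${\cal I}_i$ be the part of this sum in which $\tau$ moves a point of ${\cal B}_i$.
It is convex in $\rho$, by joint convexity of relative entropy \cite{Lindblad}. It is
also invariant under conjugating $\rho$ by a permutation which fixes ${\cal B}_i$
pointwise. The remaining transpositions commute with ${\cal E}_i\rho$. Hence
\begin{equation}
  {\cal I}({\cal E}_i\rho)={\cal I}_i({\cal E}_i\rho)\le{\cal I}_i(\rho)\,.
\end{equation}
A transposition touches at most two of the sets, so $\sum_i{\cal I}_i\le2\,{\cal I}$.
Integrating over time proves (\ref{eq:entropy}).

Apply this to the representation of $\Sym_M$ induced from $\nu$ times the trivial
representation of $\Sym_{M-n}$. It is a direct sum of copies of $\nu$, one for each
$n$-element subset $T$. Let $Q_i$ act on the copy labeled by $T$ as
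$\Pi^{T\cap{\cal B}_i}_{\lambda_i}$. The $Q_i$ are commuting projectors, and $Q_i$ commutes
with permutations fixing ${\cal B}_i$ pointwise. We may assume that
$Q=Q_1\cdots Q_8$ is non-zero, and take $\rho$ proportional to $Q$.

The average $\bar\rho$ is block diagonal. It is a scalar on each block because $\nu$ is
irreducible, and the scalars agree because $\Sym_M$ permutes the blocks transitively.
So (\ref{eq:entropy}) applies. With normalized traces,
$I(\rho\|\bar\rho)=-\ln\tr Q$. Since ${\cal E}_i\rho$ is supported in the range of $Q_i$,
we also have $I({\cal E}_i\rho\|\bar\rho)\ge-\ln\tr Q_i$. Therefore
\begin{equation}
  (\tr Q)^2\le\prod_i\tr Q_i\,.
\end{equation}
Finally let $M\to\infty$ with $|{\cal B}_i|/M\to q$. For a uniformly chosen $T$, the sizes
$|T\cap{\cal B}_i|$ become multinomial, and the traces tend to the probabilities
(\ref{eq:Sn}). This proves (\ref{eq:young}), and with it (\ref{eq:main}).

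\subsection{The adjoint action and the chiral limit}

Consider case (A). Choose $\sigma>6\beta_A$ such that $\tau=1-\alpha-\sigma$ is positive.
We use Finner's form of H\"older's inequality \cite{Finner}: if each of several
independent variables appears in at most $d$ of the non-negative functions $g_j$,
then $\E\prod_jg_j\le\prod_j(\E\,g_j^d)^{1/d}$. Each link lies in six plaquettes, and
$\langle|\tr U|^{2j}\rangle_0\le j!$ by Schur-Weyl duality. Hence
\begin{equation}
  \langle e^{S/\sigma}\rangle_0\le(1-6\beta_A/\sigma)^{-\vol}\,,
\end{equation}
which is independent of $N$.

Since $S\ge0$, Jensen's inequality gives $Z_d\ge e^{\alpha\langle\Phi\rangle_0}$. Now
apply H\"older's inequality with exponents $1/\alpha$, $1/\sigma$ and $1/\tau$, and use
(\ref{eq:main}). For any non-negative function $\varphi$ we obtain
\begin{equation}
  \E_\mu\,\varphi\le e^{o(N^2)}\,\langle\varphi^{1/\tau}\rangle_0^{\,\tau}\,,
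  \qquad\text{and}\qquad {\cal F}_d\to\tfrac12\alpha\,\phi(m)\,.\label{eq:holder}
\end{equation}
By (\ref{eq:BE}), the event $|w_C|>\delta$ has Haar probability at most $e^{-cN^2}$.
Taking $\varphi$ to be its indicator proves the daughter part of (i), with $W_C=0$.%
\footnote{Literal projection of the adjoint action gives
$\frac12\beta_A\sum_\square|\tr U_\square+\tr V_\square|^2$. This lies between $0$ and
$S(U)+S(V)$, so (\ref{eq:holder}) holds for that choice as well.}

No condition on $m$ has entered. Applying (\ref{eq:trace}) to approximations of the
resolvent gives the condensate,
\begin{equation}
  \lim_{N\to\infty}\frac{\E_\mu\Tr(m+D)^{-1}}{N^2\vol}=\frac1{m+8\xi}
  \;\longrightarrow\;\frac{\sqrt7}8\qquad\text{as }m\to0\,.\label{eq:condensate}
\end{equation}
This is the familiar strong coupling value \cite{KMP,KM}, now shown to belong to the
true ground state. Note that $\xi$ has branch points at $m=\pm2i\sqrt7$. The expansion
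in $1/m$ therefore diverges for $m<2\sqrt7$, even at infinite coupling.

\subsection{The Wilson action}

In case (W) the loops have non-zero expectation values, and the fermions react back
on the gauge fields. We first show that short loops are small everywhere. We then
show that the region of small loops contains only one state.

\paragraph{Short loops are small.}
Given $\delta>0$ and a maximal length, we claim that there is a $\kappa>0$, independent
of $L$, such that
\begin{equation}
  \mu\big(|w_C(U)|>\delta\big)<e^{-\kappa N^2}\label{eq:small}
\end{equation}
for all loops up to that length, all $|\beta|\le\kappa$, and all large $N$. A direct use
of (\ref{eq:gain}) would control only volume averages. To exclude isolated ordered
regions, we compare the entropy of a ball with the interaction across its surface.

Suppose (\ref{eq:small}) fails, and let $\pi$ be $\mu$ conditioned on this event. Then
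$I(\pi\|\mu)\le\kappa N^2$. Write $\omega=(U,V)$. Let $B_r$ be the set of links whose
even end is within distance $r$ of the starting point of $C$. Call $B_r\setminus B_{r-1}$
the $r$-th shell. Let $N^2h_r$ be the mean relative entropy, with respect to Haar
measure, of the law under $\pi$ of this shell given the links outside $B_r$. By the
chain rule, the same quantity for the whole ball is $N^2A_r$, where
$A_r=h_0+\cdots+h_r$.

Construct a coupling of $\omega\sim\pi$ to a Haar field $\omega'$ one shell at a time,
from the outside in, in the manner of Marton \cite{Marton}. At each step, optimally
couple the conditional law of the next shell of $\omega$ to Haar measure. Then
$\omega'$ inside any ball is independent of both fields outside it. Put
$d_\ell^2=N^{-1}\tr(|U_\ell-U'_\ell|^2+|V_\ell-V'_\ell|^2)$. Talagrand's inequality gives
\begin{equation}
  \E\sum_{\ell\in{\rm shell}\ r}d_\ell^2\le4h_r\,.\label{eq:talagrand}
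\end{equation}

Fix $r$ and abbreviate $B=B_r$. The conditional laws of $\pi$ and $\mu$ in $B$ have
mean relative entropy at most $\kappa N^2$. Bounding the conditional partition function
from below by Jensen's inequality, we find
\begin{equation}
  N^2A_r\le\kappa N^2+\E\big[F(\omega)-F(\omega'_B,\omega_{B^c})\big]\,.\label{eq:ball}
\end{equation}
The gauge action contributes $O(|\beta|(1+r)^4N^2)$ to the right side. For the
fermions, define $\Delta$ by
\begin{equation}
  \Phi(\omega)-\Phi(\omega'_B,\omega_{B^c})
   =\big[\Phi(\omega_B,\omega'_{B^c})-\Phi(\omega')\big]+\Delta\,.
\end{equation}
In the field $(\omega_B,\omega'_{B^c})$ the exterior is Haar distributed. By convexity of
relative entropy, its law has relative entropy at most $N^2A_r$. So by (\ref{eq:gain}),
the bracket has expectation at most $N^2A_r+o(N^2)$.

Let $D'$ be the hopping matrix of $\omega'$, and let $\delta_B$ and $\delta_{B^c}$ be the
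parts of $D-D'$ inside and outside $B$. Then
\begin{equation}
  \Delta=-\int_0^1\!\!\int_0^1\Tr(G\,\delta_B\,G\,\delta_{B^c})\,ds\,dt\,,\qquad
  G=(m+D'+s\,\delta_B+t\,\delta_{B^c})^{-1}\,.
\end{equation}
Any hopping matrix $D$ on this interpolation is anti-Hermitian with norm at most 8, so
\begin{equation}
  G=\frac{m-D}{m^2+64}\,\sum_{j\ge0}\Big(\frac{64+D^2}{m^2+64}\Big)^{j}\,.
\end{equation}
It follows that $\|G_{xy}\|\le c_1e^{-\gamma|x-y|}$. Here and below, $\gamma$ and the
$c_i$ are positive constants depending only on $m$ and $\alpha$. The change in
${\cal U}_\ell$ has Hilbert-Schmidt norm at most $\sqrt2\,Nd_\ell$. Thus $|\Delta|$ is at most
a constant times
$N^2\sum e^{-2\gamma\,{\rm dist}(\ell,\ell')}(d_\ell^2+d_{\ell'}^2)$, summed over $\ell\in B$
and $\ell'\notin B$. Together with (\ref{eq:talagrand}) and (\ref{eq:ball}), this gives
\begin{equation}
  (1-\alpha)A_r\le c_2\sum_je^{-\gamma|j-r|}\,h_j+c_3\,\kappa\,(1+r)^4+o(1)\,,
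\end{equation}
uniformly in $r$.

Multiply by $e^{-br}$, with $0<b\le\gamma/2$, and sum over $r\ge0$. Put
$\Sigma=\sum_je^{-bj}h_j$, which is finite. The left side becomes
$(1-\alpha)\Sigma/(1-e^{-b})$. The first term on the right is at most $c_4\Sigma$, with $c_4$
independent of $b$. For small enough $b$ it can be absorbed on the left, and therefore
\begin{equation}
  \Sigma\le c_5\,\kappa+o(1)\,.
\end{equation}
But $|w_C(U)-w_C(U')|\le\sum_{\ell\in C}d_\ell$, and $\E|w_C(U')|\to0$. So
(\ref{eq:talagrand}) yields $\E_\pi|w_C(U)|\le O(\sqrt\kappa)+o(1)$, with a constant which
depends on $|C|$ but not on $L$. For small $\kappa$ this contradicts $|w_C(U)|>\delta$,
and (\ref{eq:small}) is proved.

\paragraph{Convexity where loops are small.}
Choose a polynomial $P$, of degree $K$, such that $f-P$ and its first two derivatives
are bounded by $1/100$ on $[-8,8]$. Write $\Phi={\rm const}+{\cal T}+{\cal R}$, where $\cal T$
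is the loop sum in (\ref{eq:trace}) and ${\cal R}=\Tr(f-P)(H)$. Along a unit speed geodesic,
${\cal U}_\ell$ is multiplied by $\exp[it(X_\ell\otimes1-1\otimes\bar Y_\ell)]$. Hence
$\Tr\dot H^2=2$ and $\Tr|\ddot H|\le2$. Second order perturbation theory for the
eigenvalues then gives, for all gauge fields,
\begin{equation}
  |\ddot{\cal R}|\le\tfrac1{100}\big(\Tr|\ddot H|+\Tr\dot H^2\big)\le0.04\,.
\end{equation}

Suppose now that $|w_C|\le\delta$ for all loops of length at most $2K$, in both gauge
fields. In what follows, the constants in $O(\delta)$ depend only on $K$. Each derivative of
$w_C$ is bounded by $O(1/N)$ times the speed of the geodesic restricted to $C$, and
each link occurs in a bounded number of terms of $\cal T$. So the terms of
$\ddot{\cal T}$ containing an undifferentiated loop sum to $O(\delta)$, and
\begin{equation}
  |\ddot{\cal T}|\le N^2\sum_C|a_{|C|}|\,\big(|\dot w_C(U)|^2+|\dot w_C(V)|^2\big)+O(\delta)\,.
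\end{equation}
The derivative $N\dot w_C(U)$ is a sum of $|C|$ terms $\pm i\tr(X_\ell U_{C'})$, where $C'$ is
$C$ restarted at the even end of the link $\ell$. The Cauchy-Schwarz inequality costs
a factor $|C|$, and each pair $(\ell,C')$ arises from $|C'|$ choices of starting point. Thus
\begin{equation}
  N^2\sum_C|a_{|C|}|\,|\dot w_C(U)|^2\le
  \sum_\ell\sum_{C'}|C'|^2\,|a_{|C'|}|\;|\tr(X_\ell U_{C'})|^2\,,
\end{equation}
where $C'$ runs over loops which begin with $\ell$ or end with its reverse.

For fixed $\ell$, the inner product $N^{-1}\tr(U_{C'}^\dagger U_{C''})$ of two distinct such
loops is a Wilson loop of length at most $2K$. These matrices are therefore
orthonormal up to $O(\delta)$, and Bessel's inequality gives
$\sum_{C'}|\tr(X_\ell U_{C'})|^2\le[1+O(\delta)]\,N\tr X_\ell^2$. By (\ref{eq:ar}),
$r^2|a_r|\le4.16/49<0.085$ for all $r\ge4$. We conclude that
\begin{equation}
  |\ddot{\cal T}|\le0.085+O(\delta)\,.\label{eq:Tbound}
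\end{equation}

To obtain a bound valid for all fields, we switch off $\cal T$ where loops are large. Let
$u_x$ be the sum of $|w_C(U)|^2+|w_C(V)|^2$ over loops of length at most $2K$ which start
within distance $2K$ of $x$. Choose a smooth function $0\le\chi\le1$ which vanishes for
$u\ge\delta^2$, equals one for $u\le u_0$, and satisfies $|u\chi'|+|u^2\chi''|\le\delta$. A slowly
varying function of $\ln u$ will do, with $u_0>0$ small enough. Multiply each term of
$\cal T$ by $\chi(u_x)$, where $x$ is the starting point of its loop. Call the resulting
total exponent $\tilde F$.

For every surviving term, all loops used in deriving (\ref{eq:Tbound}) are smaller than
$\delta$. It remains to bound the terms with derivatives of $\chi$. In units of the local
speed, $w_C(U)\overline{w_C(V)}$ and $u_x$ are both $O(u_x)$, their first derivatives are
$O(\sqrt{u_x}/N)$, and $\ddot u_x=O(1/N^2)$. So these terms sum to
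$O(\sup|u\chi'|+\sup|u^2\chi''|)=O(\delta)$. The Wilson action has second derivative
$O(|\beta|)$. For small enough $\delta$ and $|\beta|$, then,
\begin{equation}
  \ddot{\tilde F}\le0.125+O(\delta)+O(|\beta|)\le\tfrac14
\end{equation}
everywhere. The measure $\tilde\mu\propto e^{\tilde F}$ therefore obeys (\ref{eq:BE}). It is
invariant under $U\leftrightarrow V$ and under complex conjugation. So $w_C(U)$ and $w_C(V)$ are
concentrated, under $\tilde\mu$, around a common real mean $W_C$.

\paragraph{Removing the cutoff.}
The exponents $F$ and $\tilde F$ agree on the set $\cal G$ where every $u_x\le u_0$. Let
${\cal G}'$ be the set where every $u_x\le u_0/4$. By (\ref{eq:small}), we may choose
$\beta_0>0$, independent of $L$, so that $\mu({\cal G}')\ge1-e^{-cN^2}$ for $|\beta|\le\beta_0$.

Take a function $0\le\zeta\le1$ which equals one on ${\cal G}'$, vanishes outside $\cal G$, and
has gradient $O(1/N)$. Put $z=\tilde\mu({\cal G})$. The two measures are proportional on
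$\cal G$, so the first inequality in (\ref{eq:BE}) gives
\begin{equation}
  z\,[1-o(1)]-z^2\le O(z/N^2)\,.
\end{equation}
Hence $z\to1$. Every event $\cal A$ obeys $\mu({\cal A})\le\mu({\cal G}^c)+\tilde\mu({\cal A})/z$.
Concentration thus passes from $\tilde\mu$ to $\mu$, which proves the daughter part of (i) in
case (W).

\subsection{Comparison with the parent}\label{sec:parent}

The remaining step is a lattice counterpart of the variational argument of
Ref.~\cite{KUY2}. By (\ref{eq:trace}), up to an arbitrarily small multiple of $N^2$,
\begin{equation}
  F(U,V)-F_p(U)-F_p(V)=-\tfrac12\alpha N^2\sum_Ca_{|C|}\,\eta_C\,|w_C(U)-w_C(V)|^2\,.
\end{equation}
Let a \emph{cell} $\cal O$ be the set of gauge fields for which a given finite set of loops
lies within a given tolerance of prescribed values. For any $\epsilon>0$, the loops and the
tolerance may be chosen so that the left side has magnitude at most $\epsilon N^2$ whenever
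$U$ and $V$ share a cell. Then
\begin{equation}
  e^{-\epsilon N^2}Z_d\;\mu({\cal O}\times{\cal O})\le Z_p^2\;\mu_p({\cal O})^2
  \le e^{\epsilon N^2}Z_d\;\mu({\cal O}\times{\cal O})\,.\label{eq:cells}
\end{equation}

A number of cells independent of $N$ covers all fields, so $Z_p^2\le e^{o(N^2)}Z_d$ for any
gauge action. For the cell centered on the values $W_C$, we have shown that
$\mu({\cal O}\times{\cal O})\to1$. This gives the reverse inequality and proves (ii).

Next include a chosen loop $C$ in the set, and take the tolerance below $\delta/4$. Any cell
containing a field with $|w_C-W_C|>\delta$ has $\mu({\cal O}\times{\cal O})\le e^{-cN^2}$, where $c$
does not depend on $\epsilon$. Choosing $\epsilon$ much smaller than $c$ in (\ref{eq:cells})
shows that the cell is exponentially unlikely in the parent too. This completes (i).

The condensate, and meson propagators $N^{-2}\Tr(G_{xy}G_{yx})$ with $G=(m+D)^{-1}$, are
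uniform limits of polynomials in Wilson loops. They therefore agree in the two theories.
In particular, (\ref{eq:condensate}) also holds in the parent.%
\footnote{In case (W), the proof is unchanged if $S$ includes sufficiently small sources
for $\re\tr U_C$, with $|C|$ bounded. So the leading generating functionals agree as
well. The relation between connected correlators given in Ref.~\cite{KUY3} follows by
differentiation, provided derivatives commute with the large $N$ limit. We have not
proved this last property.}

\subsection{Infinite volume}\label{sec:volume}

Deleting one link from $D$ changes $\Phi$ by at most $2N^2/m$, and deleting one plaquette
changes $S$ by $O(N^2)$. Cutting a large lattice into boxes therefore shows that
${\cal F}_p$ and ${\cal F}_d$ differ from their infinite volume limits by $O(1/L)$, uniformly
in $N$. Since our range of couplings does not depend on $L$, (ii) holds in either order
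of limits. The bound $\partial_m^2{\cal F}\ge-1/m^2$ allows us to differentiate the limit
(\ref{eq:holder}), so the same is true of (\ref{eq:condensate}).

To test for symmetry breaking, add to $F$ the source $J\Theta$, where
\begin{equation}
  \Theta=N^2\sum_x\re\big\{e^{i\vartheta}\,[w_{C+x}(U)-w_{C+x}(V)]\big\}
\end{equation}
for a fixed loop $C$ and phase $\vartheta$. This has zero mean in any $\Z_2$ invariant
measure, and $\operatorname{Lip}(\Theta)^2=O(N^2\vol)$.

In case (A), take $\varphi=e^{J\Theta}$ in (\ref{eq:holder}) and use (\ref{eq:BE}). In case (W),
the proof of (\ref{eq:small}) treats a small source exactly as it treats the Wilson
action. So the partition function with the source is still dominated by $\cal G$, and
we may apply (\ref{eq:BE}) to $\tilde\mu$. In both cases, for small $|J|$,
\begin{equation}
  \limsup_{N\to\infty}\,\big[{\cal F}_d(J)-{\cal F}_d(0)\big]\le c\,J^2\,.
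\end{equation}
Neither $c$ nor the allowed range of $J$ depends on $L$. By the uniform $O(1/L)$ estimate,
the bound also holds when $L\to\infty$ first.

The function ${\cal F}_d(J)$ is even and convex. Its right derivative at $J=0$, which
measures the spontaneous order parameter, therefore lies between zero and
$[{\cal F}_d(J)-{\cal F}_d(0)]/J$ for any $J>0$. Sending $N\to\infty$ and then $J\to0$ proves (iii).

\section{$\Z_k$ projections with $k>2$}

A parent with two Majorana flavors has a vectorlike $SO(2)$ symmetry. Projecting by a
$\Z_k$ subgroup yields an $SU(N)^k$ theory with one Dirac bifundamental between
neighboring groups. For general $\alpha$, the corresponding exponent is
\begin{equation}
  F_k=\sum_{i=1}^k\big[S(U^i)+\tfrac12\alpha\,\Phi(U^i,U^{i+1})\big]
     =\tfrac12\sum_{i=1}^kF(U^i,U^{i+1})\,,\qquad U^{k+1}=U^1\,.
\end{equation}
Each gauge field appears in two terms. For any event $\cal A$ involving one neighboring
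pair, Finner's inequality gives
\begin{equation}
  \int_{\cal A}e^{F_k}\le Z_d^{k/2}\,\mu({\cal A})^{1/2}\,.
\end{equation}
Restricting all $k$ fields to the cell centered on the values $W_C$ gives the matching
lower bound $\int e^{F_k}\ge Z_d^{k/2}e^{-o(N^2)}$. Hence the vacuum energy per gluon equals
that of the parent, and the loops of every gauge group concentrate around $W_C$.
Statements (i) and (ii) therefore hold, with $\Z_k$ unbroken, under condition (A) or (W).

The chiral $\Z_k$ projections of Ref.~\cite{KUY3} admit no mass term and have complex
determinants. Our argument does not apply to them, and gives no reason to doubt that
their equivalence with the parent fails.

\section{Orientifold projections}

The orientifold daughter \cite{ASV} has a single gauge group, with $n_f$ Dirac fermions
in the symmetric or antisymmetric tensor representation. Its equivalence with the
parent requires unbroken charge conjugation \cite{UY}. The characters of these
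representations are $\frac12[(\tr U)^2\pm\tr U^2]$, and the second term is subleading. By
(\ref{eq:trace}), the exponent of this theory is
\begin{equation}
  F_o(U)=\tfrac12F(U,\bar U)+o(N^2)\,,
\end{equation}
uniformly in $U$. So (\ref{eq:cells}) holds with the orientifold theory in place of the
parent, and with ${\cal O}\times\bar{\cal O}$ in place of ${\cal O}\times{\cal O}$. The values $W_C$ are
real, so the rest of section \ref{sec:parent} applies without change. Under condition (A)
or (W), charge conjugation is unbroken, and (i) and (ii) hold for the orientifold
daughter. This removes the large mass hypothesis of Ref.~\cite{Patella}, for staggered
fermions.

\section{Multiple fermion flavors}

The number of flavors enters only through the margin $1-\alpha$ left by (\ref{eq:gain}).
Our results thus cover $n_f=1,2,3$, with action (A) allowed for bare 't~Hooft couplings
above $8$, $12$ and $24$, respectively.

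At $n_f=4$ the daughter is an ordinary unrooted staggered theory, and the margin
vanishes. Part of the result survives at infinite coupling. Eq.~(\ref{eq:main}), the
inequality $Z_p^2\le e^{o(N^2)}Z_d$, and Jensen's inequality in the parent together show that
${\cal F}_p$ and ${\cal F}_d$ both tend to $\frac12\phi(m)$, for every mass. No state with broken
$\Z_2$ can then lie below the symmetric one at leading order, although we have not excluded
a degenerate state. For $n_f>4$ the bound gives no conclusion.

\section{Conclusions}

The consistency checks of Ref.~\cite{KUY3} left the $\Z_2$ equivalence dependent on a
dynamical assumption, namely that light fermions do not break the exchange symmetry of
the daughter. We have proved this for strongly coupled lattice theories with fewer than
four flavors. With the adjoint action there is no critical mass $m_*$ anywhere in an
explicit range of couplings, and parent and daughter remain equivalent in a chiral limit
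with a non-zero condensate. With the Wilson action, every non-zero mass admits a
volume independent interval of couplings in which the equivalence holds. The orientifold
and vectorlike $\Z_k$ equivalences follow from the $\Z_2$ result.

Two limitations should be stressed. First, our $\beta_0$ shrinks as $m\to0$, so the chiral
limit at fixed non-zero Wilson coupling is not covered. This restriction comes from our
estimates on the propagator, since the bound (\ref{eq:main}) is uniform in the mass.
Second, the argument relies on the entropy of nearly random gauge fields, and does not
extend to weak coupling. The realization of $\Z_2$ in the continuum theory on
$\mathbb R^4$ remains an open question.

\begin{thebibliography}{99}

\bibitem{BJ} M.~Bershadsky and A.~Johansen,
{\it Large $N$ limit of orbifold field theories}, hep-th/9803249.

\bibitem{Schmaltz} M.~Schmaltz,
{\it Duality of non-supersymmetric large $N$ gauge theories}, hep-th/9805218.

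\bibitem{Strassler} M.~J.~Strassler,
{\it On methods for extracting exact non-perturbative results in
non-supersymmetric gauge theories}, hep-th/0104032.

\bibitem{KUY2} P.~Kovtun, M.~\"Unsal and L.~G.~Yaffe,
{\it Necessary and sufficient conditions for non-perturbative equivalences of
large $N_c$ orbifold gauge theories}, hep-th/0411177.

\bibitem{KUY3} P.~Kovtun, M.~\"Unsal and L.~G.~Yaffe,
{\it Can large $N_c$ equivalence between supersymmetric Yang-Mills theory and its
orbifold projections be valid?}, hep-th/0505075.

\bibitem{AGS} A.~Armoni, A.~Gorsky and M.~Shifman,
{\it Spontaneous $Z_2$ symmetry breaking in the orbifold daughter of ${\cal N}=1$
super-Yang-Mills theory, fractional domain walls and vacuum structure},
hep-th/0505022.

\bibitem{Tong} D.~Tong,
{\it Comments on condensates in non-supersymmetric orbifold field theories},
hep-th/0212235.

\bibitem{SU} M.~Shifman and M.~\"Unsal,
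{\it QCD-like theories on $R_3\times S_1$: a smooth journey from small to large
$r(S_1)$ with double-trace deformations}, arXiv:0802.1232.

\bibitem{HTW} Y.~Hayashi, Y.~Tanizaki and H.~Watanabe,
{\it Semiclassical analysis of the bifundamental QCD on $\mathbb R^2\times T^2$ with
't~Hooft flux}, arXiv:2307.13954.

\bibitem{STU} T.~Sulejmanpasic, Y.~Tanizaki and M.~\"Unsal,
{\it Universality between vector-like and chiral quiver gauge theories: anomalies and
domain walls}, arXiv:2004.10328.

\bibitem{KUY1} P.~Kovtun, M.~\"Unsal and L.~G.~Yaffe,
{\it Non-perturbative equivalences among large $N_c$ gauge theories with adjoint and
bifundamental matter fields}, hep-th/0311098.

\bibitem{Patella} A.~Patella,
{\it An insight on the proof of orientifold planar equivalence on the lattice},
hep-lat/0511037.

\bibitem{ALPP} A.~Armoni, B.~Lucini, A.~Patella and C.~Pica,
{\it Lattice study of planar equivalence: the quark condensate}, arXiv:0804.4501.

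\bibitem{KMP} H.~Kluberg-Stern, A.~Morel and B.~Petersson,
{\it The strong coupling limit of gauge theories with fermions on a lattice},
Phys.\ Lett.\ B {\bf 114} (1982) 152.

\bibitem{KM} S.~Khokhlachev and Yu.~Makeenko,
{\it Adjoint fermions induce QCD}, hep-th/9208071.

\bibitem{dFKU} P.~de~Forcrand, S.~Kim and W.~Unger,
{\it Conformality in many-flavour lattice QCD at strong coupling}, arXiv:1208.2148.

\bibitem{Sharpe} S.~R.~Sharpe,
{\it Rooted staggered fermions: good, bad or ugly?}, hep-lat/0610094.

\bibitem{Bass} H.~Bass,
{\it The Ihara-Selberg zeta function of a tree lattice},
Int.\ J.\ Math.\ {\bf 3} (1992) 717.

\bibitem{AGZ} G.~W.~Anderson, A.~Guionnet and O.~Zeitouni,
{\it An introduction to random matrices}, Cambridge (2010).

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux,
{\it Analysis and geometry of Markov diffusion operators}, Springer (2014).

\bibitem{SZZ} H.~Shen, R.~Zhu and X.~Zhu,
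{\it A stochastic analysis approach to lattice Yang-Mills at strong coupling},
arXiv:2204.12737.

\bibitem{Howe} R.~Howe,
{\it Perspectives on invariant theory}, in {\it The Schur lectures (1992)},
Israel Math.\ Conf.\ Proc.\ {\bf 8} (1995) 1.

\bibitem{HPS} C.~Hall, D.~Puder and W.~F.~Sawin,
{\it Ramanujan coverings of graphs}, arXiv:1506.02335.

\bibitem{CLL} E.~A.~Carlen, E.~H.~Lieb and M.~Loss,
{\it An inequality of Hadamard type for permanents}, math/0508096.

\bibitem{CC} E.~A.~Carlen and D.~Cordero-Erausquin,
{\it Subadditivity of the entropy and its relation to Brascamp-Lieb type
inequalities}, arXiv:0710.0870.

\bibitem{BSW} M.~Berta, D.~Sutter and M.~Walter,
{\it Quantum Brascamp-Lieb dualities}, arXiv:1909.02383.

\bibitem{Lindblad} G.~Lindblad,
{\it Expectations and entropy inequalities for finite quantum systems},
Commun.\ Math.\ Phys.\ {\bf 39} (1974) 111.

\bibitem{Finner} H.~Finner,
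{\it A generalization of H\"older's inequality and some probability inequalities},
Ann.\ Probab.\ {\bf 20} (1992) 1893.

\bibitem{Marton} K.~Marton,
{\it Bounding $\bar d$-distance by informational divergence: a method to prove
measure concentration}, Ann.\ Probab.\ {\bf 24} (1996) 857.

\bibitem{ASV} A.~Armoni, M.~Shifman and G.~Veneziano,
{\it Exact results in non-supersymmetric large $N$ orientifold field theories},
hep-th/0302163.

\bibitem{UY} M.~\"Unsal and L.~G.~Yaffe,
{\it (In)validity of large $N$ orientifold equivalence}, hep-th/0608180.

\end{thebibliography}
\end{document}
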